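# A Sum Rule for the Dynamics of Glass-forming Liquids with Random Pinning and Its Consequences for Fragility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of randomly pinned liquids have been described by a scaling law in which pinning lowers the fragility but leaves the Vogel-Fulcher-Tammann (VFT) temperature unchanged. We derive exact constraints on the dynamics, with no assumption about the configurational entropy. For every finite-range lattice model in $d\ge2$ dimensions, the connected overlap at time $t$, integrated over the pin concentration $c$, is at most of order $(T\ln t)^{-1/(d-1)}$ at low temperature $T$. An explicit family of models attains this bound. A sum rule with a smaller exponent holds for Brownian mixtures of the kind used in the simulations. The collective relaxation time therefore cannot diverge at one positive temperature over an interval of concentrations. For two-dimensional lattice models we prove more: at every fixed $c>0$, the time needed for the overlap to come within a given distance of equilibrium grows no faster than an Arrhenius law. Consequences for the exponents of the Random First Order Transition (RFOT) theory are discussed.

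## I. Introduction

The relaxation time of a fragile liquid grows much faster on cooling than an Arrhenius law allows. RFOT theory [1] explains this growth by a static length that diverges at the Kauzmann temperature $T_K$, where the configurational entropy vanishes. Liquids cannot be equilibrated near $T_K$, so both the divergence and the origin of fragility have to be inferred by extrapolation.

Cammarota and Biroli [2] proposed to bring the transition within reach by freezing a fraction $c$ of the particles in an equilibrium configuration. They predicted that $T_K$ rises with $c$, and the entropy calculation of Ref. [3] supports this. Dynamical studies suggest another picture. Relaxation becomes Arrhenius-like at large $c$ [4], and the fitted VFT temperature does not rise [5].

Chakrabarty, Das, Karmakar and Dasgupta [6] extended these observations to four liquids in two and three dimensions. They described them by a scaling theory in which pinning multiplies the configurational entropy by a factor. An approximate microscopic theory also gives barriers that grow almost linearly with $c$ [7]. Simulations of plaquette models show a rounded crossover with finite relaxation times [8]. None of these studies can determine the behavior at arbitrarily long times.

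The closest exact result on the dynamics is due to Montanari and Semerjian [9]. They bound the relaxation time of a lattice model by the exponential of a point-to-set volume, but they do not bound that volume. Separately, work on statistical inference [10,11] shows that revealing random sites makes distant boundaries uninformative. Its tool is the derivative of an entropy with respect to the revealed fraction, as in the area theorem of coding theory [12].

We combine these two ideas into a sum rule for the dynamics, extend it to particle liquids, and show that its lattice form is optimal. The sum rule leaves room for exceptional concentrations. In two dimensions we remove them by a multiscale argument whose constants do not depend on temperature. All results concern the *collective* overlap, which measures the loss of amorphous order. The fits in Ref. [6] use its self part, and we return to this distinction below.

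Section II defines the models and Section III recalls the RFOT predictions. Section IV derives the sum rules and compares them with the scaling theory. Sections V and VI treat the exponents and the fragility, and Section VII summarizes.

## II. Models and Methods

**Lattice models:** Each of the $N$ sites of a periodic cubic lattice in $d\ge2$ dimensions carries a spin with $q\ge 2$ states. The energy is $\mathcal H=\sum_xU_x$, where $0\le U_x\le J$ and $U_x$ depends only on spins within distance $r$ of $x$. Lattice distances are taken in the maximum norm. Translation invariance is not required. We write $\mu$ for the Gibbs measure and set

$$\beta=1/T,\qquad b=1+\beta J .$$

For lattice models, $K$ denotes a constant that may change from line to line and depends **only on $d$, $q$ and $r$**.

**Particle models:** We also consider mixtures of finitely many species in a periodic box. The pair potentials are smooth away from the origin and vanish beyond a distance $r_0$. They are bounded below, and bounded above by an inverse power of the distance with exponent $\nu$. The potentials of Ref. [6] are of this type.

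The initial state is grand canonical. We assume the Ruelle bound: all $k$-point correlation functions are at most $\zeta^k$, uniformly in the volume. For repulsive potentials this holds with $\zeta$ equal to the largest activity. For Lennard-Jones potentials it is the standard superstability estimate [13].

**Pinning protocol:** An equilibrium configuration is drawn, and each site or particle is pinned independently with probability $c$. The set of pinned sites is $S$. Free spins undergo heat-bath updates at rate one. Free particles follow overdamped Langevin dynamics with unit diffusion constant. Both dynamics are reversible. We write $P_t$ for the evolution operator, $\mathcal E$ for its Dirichlet form, and $\langle\cdot,\cdot\rangle$ for the equilibrium inner product.

**Dynamic correlation function:** On the lattice, $Q(t;c)$ is the probability that a randomly chosen free site has the same spin at times $0$ and $t$. Let $e_x\in\mathbb R^q$ be the unit vector that indicates the state of $\sigma_x$. Then

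$$Q(t;c)=\overline{\langle e_x,P_te_x\rangle},$$

where the bar averages over $x$, and over $S$ conditioned on $x\notin S$.

For particles, $Q(t;c)$ is the autocorrelation of the number $f_x$ of free particles in a fixed small ball around $x$. This is the full overlap of Ref. [6], taken per unit volume, with the step window replaced by the intersection volume of two balls.

In both cases we define

$$C(t;c)=Q(t;c)-Q(\infty;c),\qquad \Phi(t;c)=C(t;c)/C(0;c).$$

Reversibility makes these functions nonnegative and decreasing in $t$. Let $\tau_\epsilon$ be the first time at which $C\le\epsilon$, and $\tau_\Phi$ the first time at which $\Phi\le1/e$. Infinite-volume relaxation times are understood as lower limits.

**Static length scale:** Let $H$ and $I$ denote Shannon entropy and mutual information, and let $B_x$ be the cube of radius $L$ around $x$. We measure point-to-set correlations in the pinned lattice model by

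$$m_x(S)=I(\sigma_x;\sigma_{B_x^c}\mid\sigma_{S\setminus x}),\qquad m_L(c)=\overline{m_x(S)} .$$

We also use $h(c)=\overline{H(\sigma_x\mid\sigma_{S\setminus x})}$, which is continuous and nonincreasing in $c$.

## III. Random First Order Transition Theory

RFOT theory relates the static length $\xi_s$ and the relaxation time to the configurational entropy $s_c$ through

$$\xi_s\propto s_c^{-1/(d-\theta)},\qquad T\ln\tau\propto\xi_s^{\psi}\propto s_c^{-\alpha},\qquad \alpha=\frac{\psi}{d-\theta}.$$

Two forms have been proposed for the effect of pinning. In Ref. [2], pins subtract entropy, so that $s_c\propto c_K(T)-c$ and

$$\ln\tau\propto (c_K-c)^{-\alpha}. \tag{1}$$

In Refs. [5,6], pins multiply $s_c$ by a factor independent of $T$. For small $c$ this gives

$$\ln\frac{\tau(T,c)}{\tau(T,0)}\propto c\,\xi_p^d,\qquad \ln\tau(T,0)\propto\xi_p^d\propto\frac1{T-T_K}. \tag{2}$$

Equation (1) diverges at one concentration for each temperature. Equation (2) diverges at all small concentrations at once. We assume neither form.

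## IV. Random Pinning: A Sum Rule

### A. Lattice models

For $t>1$ define the length

$$\ell(t)=(\ln t/b)^{1/(d-1)}.$$

**Result 1.** *For every lattice model, system size, temperature and $t>1$,*

$$\int_0^1C(t;c)\,dc\le\frac K{\ell(t)},\qquad \int_0^1\Phi(t;c)\,dc\le\frac{Kb^2}{\ell(t)} . \tag{3}$$

*Moreover, for $0\le c<c+\delta\le1$,*

$$Q(t;c)\le Q(\infty;c+\delta)+\frac{K}{\delta\,\ell(t)} . \tag{4}$$

The proof has four steps.

**Relaxation in a cavity.** Fix $S$ and $x\notin S$. Let $\Pi$ be the conditional expectation given the spins in $S\cup B_x^c$. For every function $F$,

$$\|F-\Pi F\|^2\le e^{KbL^{d-1}}\,\mathcal E(F). \tag{5}$$

This is the standard canonical-path bound [14], which we recall to show that it is uniform in the pins. Take two independent cavity configurations $\sigma,\sigma'$ and transform one into the other in lexicographic order. At step $k$ the configuration is $\omega=(\sigma'_{<k},\sigma_{\ge k})$. Put $\omega'=(\sigma_{<k},\sigma'_{\ge k})$.

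Only the at most $KL^{d-1}$ interactions that straddle the cut contribute to $\mathcal H(\omega)+\mathcal H(\omega')-\mathcal H(\sigma)-\mathcal H(\sigma')$. The probability of $(\sigma,\sigma')$ is thus at most $e^{KbL^{d-1}}$ times that of $(\omega,\omega')$, and the map between the pairs is a bijection. Apply the Cauchy-Schwarz inequality along the path and sum over $(\omega,\omega')$. Every heat-bath probability is at least $e^{-Kb}$, so Eq. (5) follows.

**From the cavity to the overlap.** Put $g=e_x-P_\infty e_x$, $F=P_tg$ and $C_x=\langle g,F\rangle$, so that $C=\overline{C_x}$. The spectral representation gives $\|F\|^2\le C_x$ and $\mathcal E(F)\le C_x/t$. Writing $C_x=\langle\Pi g,F\rangle+\langle g,F-\Pi F\rangle$ and using Eq. (5), we find

$$\sqrt{C_x}\le\|\Pi g\|+\|g\|\,\big(e^{KbL^{d-1}}/t\big)^{1/2}.$$

Let $L$ be the integer part of a sufficiently small constant multiple of $\ell(t)$. If $L=0$, Result 1 is trivial. Otherwise the last factor is at most $1/L$.

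The vector $\Pi g$ is the difference between the laws of $\sigma_x$ with and without the cavity boundary specified. Pinsker's inequality gives $\|\Pi g\|^2\le m_x(S)$. Since $\|g\|\le1$ and $\overline{\|g\|^2}=C(0)$,

$$C\le\overline{\|\Pi g\|^2}+\frac3L\le m_L+\frac3L,\qquad \Phi\le\frac{2m_L}{C(0)}+\frac2{L^2}. \tag{6}$$

**The information carried by a surface.** If the cube $B_x$ covers the whole system, then $m_L=0$. We may therefore suppose that it does not. For a region $A$ of diameter at most $L$, define

$$D(A,S)=I(\sigma_A;\sigma_{A^c}\mid\sigma_S).$$

Let $\partial A$ be the set of outside sites that interact with $A$. The Markov property gives

$$0\le D(A,S)\le\sum_{y\in\partial A}H(\sigma_y\mid\sigma_S)\le|\partial A|\ln q . \tag{7}$$

By the chain rule, adding a pin never increases $D$. More precisely, for $x\in A$ and $S\cap A\subset S'\subset S$,

$$m_x(S)\le D(A,S'\setminus x)-D(A,S'\cup x)\le\ln q . \tag{8}$$

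Indeed, the difference equals $H(\sigma_x\mid\sigma_{S'\setminus x})-H(\sigma_x\mid\sigma_{(S\setminus x)\cup A^c})$. Replacing $S'$ by $S$ lowers the first entropy. Replacing $A^c$ by its subset $B_x^c$ raises the second. The two replacements produce $m_x(S)$.

Now take $A$ to be a randomly translated cube of side $L$. The derivative of $\mathbb ED$ with respect to $c$ is the sum of the mean changes caused by single pins. Equation (8) thus gives $-\partial_c\mathbb ED\ge L^dm_L(c)$, and Eq. (7) gives $\mathbb ED\le KL^{d-1}h(c)$. Integrating as in Refs. [10,11], we obtain

$$\int_c^1m_L(c')\,dc'\le\frac{K\,h(c)}L . \tag{9}$$

**Combining the estimates.** The first inequality of Eq. (3) follows from Eqs. (6) and (9).

For the second, all conditional spin probabilities $p$ are at least $e^{-Kb}$. Hence $h\ge e^{-Kb}$. The inequality $-p\ln p\le p(1-p)(1-\ln p)$ also gives $h\le Kb\,C(0)$. Split $[0,1]$ into at most $Kb$ intervals on each of which $h$ falls by at most a factor of two. By Eq. (9), each contributes at most $K/L$ to $\int m_L/h$. Therefore $\int m_L/C(0)\le Kb^2/L$, and Eq. (6) gives the claim.

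For Eq. (4), consider the cavity overlap

$$Q_L(c)=\overline{\|\Pi e_x\|^2}=Q(\infty;c)+\overline{\|\Pi g\|^2}.$$

Both $Q_L(c)$ and $Q(\infty;c)$ are nondecreasing in $c$, because extra conditioning increases the norm of a conditional expectation. For $c\le c'\le c+\delta$, Eq. (6) gives

$$Q(t;c)\le Q_L(c')+3/L\le Q(\infty;c+\delta)+m_L(c')+3/L .$$

Averaging over $c'$ and using Eq. (9) completes the proof. ∎

### B. Particle liquids

Particle number is conserved and the potentials are singular, so both halves of the argument must be changed. Here constants may depend on the potentials, on the ball that defines $f_x$, and on upper bounds for $\beta$, $\zeta$ and the activities.

**Result 2.** *There are constants $K,\eta>0$ such that, for every $t\ge2$ and every sufficiently large box,*

$$\int_0^1C(t;c)\,dc\le K(\ln t)^{-\eta}. \tag{10}$$

**Static estimate.** Let $\Lambda$ be a cube of large side $L$. Let $Y$ consist of the configuration outside $\Lambda$ and the number of particles of each species inside. These numbers have entropy at most $K\ln L$.

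The inside depends on the outside only through the shell $\Sigma$ of width $r_0$ around $\Lambda$. Given all other particles, the configuration in $\Sigma$ has density at most $e^{z|\Sigma|-\beta U}$ relative to the ideal gas. Here $z$ is the total activity and $U$ is the energy involving particles in $\Sigma$. The Ruelle bound gives $\mathbb E(-U)\le K|\Sigma|$. A mutual information is at most the mean relative entropy of the conditional law from any fixed law. Hence

$$I(\text{configuration in }\Lambda;Y)\le KL^{d-1}. \tag{11}$$

Give each particle an independent uniform mark in $[0,1]$, and pin it when $c$ passes its mark. Let $\rho(y)$ be the density of free particles conditioned on the pins in $\Lambda$. Let $\rho^Y(y)$ be the density when $Y$ is also known. With $c$ as time, new pins arrive with intensities $\rho/(1-c)$ and $\rho^Y/(1-c)$ under these two conditionings. The likelihood formula for point processes [15] expresses the information that the pins carry about $Y$ as

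$$\int_0^1\frac{dc}{1-c}\;\mathbb E\int_\Lambda\Big[\rho^Y\ln\frac{\rho^Y}{\rho}-\rho^Y+\rho\Big]dy ,$$

with a sum over species implied. This is bounded by Eq. (11), and the bracket is at least $(\sqrt{\rho^Y}-\sqrt\rho)^2$.

For $x$ in the central half of $\Lambda$, let $\Delta_x$ be the integral of $\rho^Y-\rho$ over the ball that defines $f_x$. By Cauchy-Schwarz, the average of $\|\Delta_x\|_1$ over $x$ and $c$ is at most $KL^{-1/2}$. The Ruelle bound gives $\|\Delta_x\|_4\le K$. Since $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$, the average of $\|\Delta_x\|_2$ is at most $KL^{-1/6}$.

Now let $\Pi$ condition on $Y$ and on all pins, and put $g=f_x-\mathbb E[f_x\mid\text{all pins}]$. Conditional expectations are orthogonal projections, so

$$\|\Pi g\|_2\le\|\Delta_x\|_2 . \tag{12}$$

**Dynamic estimate.** Under this conditioning, let $X,X'$ be independent samples of the $k$ free particles in $\Lambda$. Join them by $X_s=(1-s)X+sX'$.

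Call a configuration *regular* if $\Lambda\cup\Sigma$ holds at most $KL^d$ particles, and no ball of radius $r_0$ centered in $\Lambda$ holds more than $\ln L$. A region of volume $V$ holds at least $j$ particles with probability at most $(K\zeta V)^j/j!$. Both samples are therefore regular with probability at least $1-K/L$.

Suppose all particles but one form a regular configuration. The energy of the remaining one is at least $-K\ln L$ everywhere in $\Lambda$. It is at most $K$ on half of $\Lambda$, namely at points that have boundedly many neighbors, none of them too close. Its conditional density is thus at most $L^K$.

Consider a free particle $i$ in $\Lambda$ and any other particle $j$. If they come within a distance $\delta$ along the segment, there are two possibilities:

- Their separation in $X'$ is less than $\sqrt\delta$.
- The position $X_i$ lies in a cone of half-angle at most $K\sqrt\delta$, fixed by $X_i'$ and the positions of $j$.

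For $d\ge2$, the probability that this happens with both samples regular is at most $L^K\sqrt\delta$. Choose $\delta$ to be a sufficiently large negative power of $L$ and sum over pairs. We obtain an event $G$, of probability at least $1-K/L$, on which both samples are regular and no pair comes within $\delta$.

On $G$, the energy along the segment is at most $KL^{2d}\delta^{-\nu}$ in absolute value, and

$$|F(X)-F(X')|^2\le kdL^2\int_0^1|\nabla F(X_s)|^2ds .$$

For $s\le1/2$, change variables from $X$ to $X_s$ at fixed $X'$. The Jacobian costs at most $2^{dk}$, and the ratio of Boltzmann weights costs at most $e^{L^K}$. For $s>1/2$, exchange $X$ and $X'$. On the complement of $G$, use Hölder's inequality. The outcome is that, for some constant $p$,

$$\|F-\Pi F\|_2^2\le e^{L^p}\mathcal E(F)+KL^{-1/2}\|F\|_4^2 . \tag{13}$$

Take $F=P_tg$, for which $\mathcal E(F)\le K/t$ and $\|F\|_4\le K$. By translation invariance, for any $x$,

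$$C\le\langle g,F\rangle\le\|g\|_2\big(\|\Pi g\|_2+\|F-\Pi F\|_2\big).$$

With $\ln t=2L^p$, Eqs. (12) and (13) give $\int C\,dc\le KL^{-1/6}$. This is Eq. (10) with $\eta=1/(6p)$. ∎

### C. Comparison with the scaling description

Suppose that $\tau_\epsilon(T,c)\to\infty$ as $T\downarrow T_0>0$, for every $c$ in a set of length $w>0$. For particles, let $\zeta$ and the activities stay bounded. At any fixed $t$, the lower limit of $C(t;c)$ on this set is at least $\epsilon$. By Fatou's lemma, $\epsilon w$ is then at most the right side of Eq. (3) or Eq. (10). Letting $t\to\infty$ gives a contradiction. On the lattice the same argument applies to $\tau_\Phi$.

**A divergence at a pinning-independent positive temperature is therefore impossible for the collective relaxation time.** Equation (2) cannot hold for it down to $T_K$ on any fixed interval of concentrations. If the self relaxation time does follow Eq. (2), it must decouple from the collective one. Reference [6] already found the collective time to be the shorter of the two at the state points examined.

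On the lattice we can also bound the range of the scaling law. Evaluating Eq. (3) at $\ln t=bE$ gives

$$\big|\{c:\ \ln\tau_\epsilon(T,c)>bE\}\big|\le K\epsilon^{-1}E^{-1/(d-1)} . \tag{14}$$

The concentrations at which pinning slows the collective relaxation at all thus have total length at most $K\epsilon^{-1}[b/\ln\tau_\epsilon(T,0)]^{1/(d-1)}$. With $\ln\tau_\epsilon(T,0)\propto\xi_p^d$, Eq. (2) can hold only in a window of width of order $\xi_p^{-d/(d-1)}$ or less. This window closes as $\xi_p$ grows.

## V. RFOT Exponents θ and ψ

If $\tau_\epsilon$ obeys Eq. (1) in a lattice model, the set in Eq. (14) has length at least of order $E^{-1/\alpha}$. Hence

$$\alpha=\frac{\psi}{d-\theta}\le d-1 . \tag{15}$$

This agrees with the customary bounds $\theta,\psi\le d-1$, but needs no definition of $s_c$ or of a surface tension.

Equation (4) also constrains the unpinned system. Let $c_*>0$ be a concentration at which pinning raises the equilibrium overlap by at most $\epsilon/2$. Taking $c=0$ and $\delta=c_*$ gives

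$$\ln\tau_\epsilon(T,0)\le Kb\,(\epsilon c_*)^{-(d-1)} .$$

If $c_*\propto s_c$, as in Ref. [2], Eq. (15) holds for the unpinned system too. The values $\alpha=1$ in three dimensions and $\alpha\simeq0.7$ in two, reported in Ref. [6], respect this bound. The value $\alpha\simeq3$ reported for the other two-dimensional liquid could not be asymptotic in such a lattice model.

We next show that the bound on $\int C\,dc$ cannot be improved within this class of models.

**Result 3.** *For each $d\ge2$ there are constants $\kappa>0$ and $r$ with the following property. For every large even $L$ there is a model with $q=2$, $J=2$ and range $r$ such that*

$$C(t;c)\ge\tfrac18\quad\text{whenever}\quad \beta\ge K\ln L,\quad c\le\kappa/L,\quad \ln t\le\kappa\beta L^{d-1}.$$

At the largest of these times $\ell(t)$ is of order $L$, so $\int C\,dc$ is of order $1/\ell(t)$. The powers of $\ln t$ and of $T$ in the first inequality of Eq. (3) are thus both optimal. The model depends on $L$, and we do not claim that one fixed model attains the bound at all times.

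**Construction.** We stretch the bits of an error-correcting code into wires, an idea taken from work on geometrically local codes [16]. Two published facts are needed.

1. There are constants $\Delta$ and $\gamma<1$ such that, for every large even $n$, there are $n/2$ parity checks on $n$ bits with the following properties [17]. Each check involves at most $\Delta$ bits, and each bit enters at most $\Delta$ checks. Every word of weight $w\le\gamma n$ violates at least $w$ checks.
2. Any permutation of a $(d-1)$-dimensional grid of side $L$ is a product of at most $2dL$ rounds of disjoint nearest-neighbor swaps [18].

Set $n=L^{d-1}$ and stack $L'$ such grids, with one binary spin per site. Join consecutive layers by ferromagnetic bonds that follow one round of swaps. This produces $n$ wires, one for each bit.

Divide the checks greedily into at most $\Delta^2$ classes of mutually disjoint checks. For each class in turn, route the wires so that the bits of each check are consecutive along a path through the grid. Impose the checks of that class in the layer so reached. We can take $L'\le KL$ to be a multiple of $L$. Each broken bond and each violated check costs unit energy. The lattice is tiled with independent copies of this block, and it suffices to study one block.

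**Equilibrium overlap.** The codewords that vanish on all wires containing a pin form a space of dimension at least $n/2-|S|$. At least this many wires lie in its support. Flipping the wires of such a codeword is a symmetry of the pinned measure, so all spins on these wires are unbiased. For $c\le1/(8L')$ we have $\mathbb E|S|\le n/8$, and hence

$$Q(\infty;c)\le1-\tfrac3{16}.$$

**Dynamics.** Every term in the energy is a parity. All attainable patterns of violated terms therefore correspond to equally many configurations. For $\beta\ge K\ln L$ this gives

$$\mu(\mathcal H\ge j)\le\sum_{i\ge j}(2nL'e^{-\beta})^i\le2e^{-\beta j/2}.$$

Put $k=\lfloor\gamma n/[100(\Delta+1)]\rfloor$. After each update the configuration still has law $\mu$, and updates occur at total rate at most $nL'$. With probability at least $0.98$, the block therefore starts in a ground state and keeps $\mathcal H<k$ until time $e^{\beta k/4}$.

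On this event, let $u$ be the word of bottom-layer spins that differ from their initial values. A check violated by $u$ is either violated in the actual configuration or involves a broken wire. So $u$ violates fewer than $\Delta k$ checks. Its weight starts at zero and changes by at most one per update. By fact 1 it can never reach $\Delta k$.

Fewer than $(\Delta+1)k\le n/100$ wires then differ anywhere from their initial state. Hence $1-Q(t;c)\le0.03/(1-c)\le1/16$, and $C\ge1/8$. ∎

## VI. Fragility and the Static Length Scale

The sum rule already limits fragility in every dimension. By Eqs. (3) and (14), at each temperature a lattice model satisfies

$$\ln\tau_\epsilon\le Kb\,(\epsilon\delta)^{1-d},\qquad \ln\tau_\Phi\le Kb^{2d-1}\delta^{1-d}, \tag{16}$$

outside a set of concentrations of length $\delta$. The first bound is of Arrhenius form. The exceptional set may move with temperature, and a transition line $c_K(T)$ would lie inside it.

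In two dimensions no exceptional set is needed. The physical reason is the Imry-Ma mechanism [19]: fluctuations in the number of pins compete with the surface term in Eq. (7). That term does not grow on cooling.

For independent Gaussian fields in general spin systems, Ref. [20] bounds boundary effects by a power of $1/\ln\ln L$. Our setting differs, since the pinned values are correlated and we need uniformity in $T$. We use boundaries roughened on many scales, an idea from matching problems [21] that has also been applied to the random-field Ising model [22].

**Result 4.** *Let $d=2$, $0<c<1$ and $v=c(1-c)$. For every lattice model, system size, temperature and $L\ge2$,*

$$m_L(c)\le K\,(v^2\ln L)^{-1/6}. \tag{17}$$

*Consequently, for $0<\epsilon<1$,*

$$T\ln\tau_\epsilon(T,c)\le(T+J)\exp\!\big(K\epsilon^{-6}v^{-2}\big). \tag{18}$$

Equation (18) follows from Eqs. (17) and (6) on choosing $\ln L$ of order $\epsilon^{-6}v^{-2}$. We now prove Eq. (17).

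**A rough region.** Let $M$ be the largest integer with $2\cdot8^M\lceil\sqrt M\rceil\le L$, so that $M$ is of order $\ln L$. We may assume $v^2M\ge1$, since otherwise Eq. (17) is trivial. Put $p=\lceil\sqrt M\rceil$ and $a_k=8^kp$ for $1\le k\le M$.

At level $k$, divide $[0,a_M)$ into intervals of length $a_k$. On each interval place a tent function that vanishes at the ends and has slopes $\pm1/p$. Number the tents $\phi_j$ from the coarsest level to the finest. The *ancestors* of a tent are the coarser tents whose intervals contain its own. For signs $s_j=\pm1$ define

$$u=\sum_js_j\phi_j,\qquad A=\{x:\ 0\le x_1<a_M,\ -a_M\le x_2\le u(x_1)\}.$$

The diameter of $A$ is at most $L$. For independent fair signs, each increment of $u$ has mean absolute value at most $\sqrt M/p\le1$. Therefore

$$\mathbb E|\partial A|\le Ka_M . \tag{19}$$

Let $u_{>k}$ be the part of $u$ from levels above $k$. The *core* $R_j$ of a level-$k$ tent is the set of sites with $x_1$ in the half-open middle half of its interval and

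$$-\frac{a_k}{8p}<x_2-u_{>k}(x_1)\le\frac{a_k}{8p}.$$

It contains $a_k^2/(8p)$ sites, so $v|R_j|\ge1$. Its position depends only on the signs of the ancestors of $j$.

Over the core, $\phi_j\ge a_k/(4p)$. The core thus lies at vertical distance at least $a_k/(8p)$ from the graph of $u_{>k}+s_j\phi_j$. In these columns, the final graph and all finer cores lie within

$$\sum_{k'<k}\frac{a_{k'}}{2p}<\frac{a_k}{14p}$$

of that graph. Two facts follow for every choice of signs:

- The cores are disjoint.
- $R_j\subset A$ if $s_j=+1$, and $R_j\cap A=\emptyset$ if $s_j=-1$.

**Adapting the boundary to the pins.** Translate the whole construction by a uniform random vector. Under $\mathbb P_0$, the translation, the fair signs and the pins are independent. Fix $0<\lambda\le M^{-1/2}$ and define

$$Z_j=\frac{|S\cap R_j|-c|R_j|}{\sqrt{v|R_j|}} .$$

Let $\chi_j$ be $\lambda Z_j$ truncated to $[-\tfrac12,\tfrac12]$, minus its mean. Then $|\chi_j|\le1$, and its variance is at most $\lambda^2$. The truncation changes $\lambda Z_j$ by at most $\lambda^2Z_j^2/2$. Since $\mathbb E_0Z_j^4\le4$, this change has $L^2$ norm at most $\lambda^2$.

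Let $\mathbb P_j$ have density $\prod_{i\le j}(1+s_i\chi_i)$ with respect to $\mathbb P_0$. Summing over the signs in reverse order shows that it is a probability measure. It favors regions $A$ that contain an excess of pins. Define

$$W_j=\mathbb E_j\,\mathcal D,\qquad \mathcal D=D(A,S\cap A).$$

Equations (7) and (19) give $W_0\le Ka_M$, and all $W_j\ge0$.

**The gain from one core.** We have $W_{j-1}-W_j=-\mathbb E_{j-1}[s_j\chi_j\mathcal D]$. Condition on the translation, the signs and the pins outside $R_j$. Because the cores are disjoint, the pins in $R_j$ are still independent with probability $c$ under $\mathbb P_{j-1}$.

If $s_j=-1$, then $\mathcal D$ does not depend on these pins and the contribution vanishes. If $s_j=+1$, Eq. (8) gives

$$-\mathrm{Cov}(Z_j,\mathcal D)\ge\sqrt{v|R_j|}\;\mathbb E\,\hat m_j,\qquad \mathrm{Var}\,\mathcal D\le v|R_j|\ln^2q .$$

Here $\hat m_j$ is the average of $m_x(S)$ over $R_j$, and the variance bound is the Efron-Stein inequality.

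Under $\mathbb P_{j-1}$, the sign $s_j$ is fair and independent of $\hat m_j$. Including the truncation error, we obtain

$$W_{j-1}-W_j\ge\frac\lambda2\sqrt{v|R_j|}\,\big(\mathbb E_{j-1}\hat m_j-\lambda\ln q\big). \tag{20}$$

**The cores sample typical sites.** In $\mathbb E_{j-1}\hat m_j$, sum in reverse order over the signs that are not ancestors of $j$. Their factors average to one, which leaves

$$\mathbb E_{j-1}\hat m_j=\mathbb E_0[w_j\hat m_j],\qquad w_j=\prod_{i\ \text{ancestor of}\ j}(1+s_i\chi_i).$$

Given the signs and the translation, $w_j$ is a product of at most $M$ independent factors. Each has mean one and variance at most $\lambda^2$. Thus $\mathrm{Var}\,w_j\le e^{\lambda^2M}-1\le2\lambda^2M$, and Chebyshev's inequality gives $\mathbb P_0(w_j<\tfrac12)\le8\lambda^2M$.

The random translation gives $\mathbb E_0\hat m_j=m_L$. Since $0\le\hat m_j\le\ln q$,

$$\mathbb E_{j-1}\hat m_j\ge\tfrac12m_L-4\lambda^2M\ln q . \tag{21}$$

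**Summing over scales.** Every level contributes equally to

$$\sum_j\sqrt{|R_j|}=\frac{Ma_M}{\sqrt{8p}}\ge\tfrac14M^{3/4}a_M .$$

The total decrease of $W_j$ is at most $Ka_M$. Equations (20) and (21) therefore imply

$$m_L\le K\Big(\lambda^2M+\lambda+\frac1{\lambda\sqrt v\,M^{3/4}}\Big).$$

Choose $\lambda$ so that $\lambda^2M=(v^2M)^{-1/6}$. Each of the three terms is then at most $(v^2M)^{-1/6}$, which proves Eq. (17). ∎

At any fixed pin concentration, the point-to-set length of a two-dimensional lattice model thus stays bounded on cooling. Its overlap has no super-Arrhenius component of appreciable weight, however fragile the unpinned model may be. The activation energy in Eq. (18) is large, and we do not claim that its form is optimal. It must diverge as $c\to0$, since Result 3 gives barriers of order $1/c$.

## VII. Conclusions

We have derived constraints on randomly pinned glass formers that hold at arbitrarily long times and do not rely on RFOT theory or on fitted forms. The main results are:

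- For finite-range lattice models, the connected overlap obeys the sum rule of Eq. (3). Its dependence on time and temperature is optimal in every dimension $d\ge2$.

- A sum rule also holds for Brownian particle mixtures. In neither setting can the collective relaxation time diverge at a positive temperature that is independent of the pin concentration. The scaling law of Ref. [6] can describe that time only as a crossover.

- A pinning transition in a lattice model must satisfy $\psi/(d-\theta)\le d-1$. The relaxation time of the unpinned model is bounded in terms of its static response to pinning.

- Pinning limits fragility. In any dimension, $\tau_\epsilon$ obeys an Arrhenius bound at most concentrations. In two dimensions it obeys one at every fixed $c>0$.

The optimal exponent and the Arrhenius bounds are proved for lattice models only. For the normalized time $\tau_\Phi$ we have the weaker bound in Eq. (16). Newtonian dynamics and the self overlap are not treated. Our results also leave open whether an unpinned liquid has an ideal glass transition, and they allow a transition line $c_K(T)$ in three dimensions. Measuring the area under $C(t;c)$ as a function of time would show how closely realistic liquids approach the sum rule.
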